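\documentclass[aps,floatfix]{revtex4}
\usepackage{amssymb,amsmath,slashed}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nn}{\nonumber\\}

\begin{document}

\title{Semileptonic and nonleptonic two-body decays of the double charm baryons\\
$\Xi_{cc}^{++}$, $\Xi_{cc}^{+}$ and $\Omega_{cc}^+$ in the heavy quark limit of QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the amplitudes of the semileptonic and the $W$--emission nonleptonic
decays of double charm baryons from QCD, at leading power in the heavy quark
limit and at lowest order in $\alpha_s$. At finite recoil the spectator charm
quark has to absorb a hard gluon. The fourteen form factors of the transitions
to a $(1/2^+,3/2^+)$ doublet then reduce to four soft functions, with
coefficients that we give in closed form. In nonleptonic decays the gluon can
also come from the emitted meson. Naive factorization therefore fails at leading
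order, even in the channels that are free of $W$ exchange. We calculate the
missing term for pseudoscalar and longitudinal vector mesons. It has no end-point
singularity, carries a strong phase, and needs no new baryonic input. The single
coefficient $C_{\rm eff}$ of earlier work is replaced by three calculable ones,
which lead to rate bounds that hold for all values of the soft functions. The
results are asymptotic, and corrections at the physical charm mass may be large.
\end{abstract}

\maketitle

\section{Introduction}

With the observation of the $\Xi_{cc}^+$~\cite{LHCbXp} and the
$\Omega_{cc}^+$~\cite{LHCbOm} this year, the LHCb Collaboration has completed
the triplet of weakly decaying double charm baryons that began with the
$\Xi_{cc}^{++}$~\cite{LHCbXpp}. The $\Omega_{cc}^+$ was found at a mass of
$3725.9$~MeV in the channel $\Omega_c^0\pi^+$.

This channel is one of sixteen that Gutsche {\it et al.}~\cite{Gutsche}
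identified as being governed by $W$ emission alone. They calculated these modes
and eight semileptonic ones in the covariant confined quark model (CCQM). Their
nonleptonic amplitudes are products of a model form factor, a decay constant and
a coefficient $C_{\rm eff}=C_2+\xi C_1$ or $C_1+\xi C_2$. They set the color
factor $\xi=1/N_c$ to zero, and remarked that a consistent framework for the
nonfactorizable gluon exchanges was lacking. For neutral mesons the choice
between $\xi=0$ and $\xi=1/3$ changes the rates by a factor of about twenty.

The form factors have also been obtained from light-front quark
models~\cite{WYZ,Zhao} and from QCD sum rules~\cite{SWZ,Yu}. Nonfactorizable
amplitudes have been estimated in the CCQM~\cite{GutscheW}, in pole
models~\cite{Cheng,LiAn}, from light-cone sum rules~\cite{LCSR} and from hadronic
rescattering~\cite{HuP,HuV}. We know of no short-distance calculation of the
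nonfactorizable part of $W$ emission for these decays.

Three earlier papers are closest to ours. Albertus, Hern\'andez and
Nieves~\cite{AHN} used heavy quark spin symmetry to write the transitions to
sextet and antitriplet baryons in terms of four and two functions, and derived
form factor relations at zero recoil (see also~\cite{Oni}). Their argument is
restricted to small recoil, whereas a pion is emitted at maximal recoil. Shi,
Wang, Zhao and Mei{\ss}ner~\cite{SWZM} matched hard gluon exchange onto diquark
currents for $b\to c$ transitions between two double heavy baryons. Qiao, Sun,
Yang and Zhu~\cite{Qiao} calculated factorizable and nonfactorizable hard gluon
graphs for $B_c$ decays to charmonium and a light meson. In the last two cases
the quark produced in the weak decay is heavy. We take the hard gluon mechanism
from these works, and the treatment of the emitted meson from
Refs.~\cite{LB,BBNS}.

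In the present paper we go beyond Ref.~\cite{Gutsche} and the above work in two
respects. First, we determine the spin structure of the transition $cc\to cs$ at
finite recoil, where the new quark is light and soft. The result,
Eqs.~(\ref{kappa}) and~(\ref{amps}), departs from the spin symmetry form at first
order in the recoil velocity. Second, we calculate the nonfactorizable amplitude
for $N_c=3$. The result, Eq.~(\ref{master}), replaces the prescription for $\xi$.
Our derivation consists of tree-level matching and the usual power counting of
the effective theories. We do not prove factorization to all orders, and we do
not treat nonleptonic decays into transverse vector mesons.

The paper is organized in the following way. Sec.~II contains the topologies and
the power counting, and Sec.~III the spin kinematics. The amplitudes are
calculated in Sec.~IV. In Sec.~V we turn them into relations and bounds for rates
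and polarizations, and in Sec.~VI we summarize.

\section{Decay topologies and power counting}

We denote the charm mass by $m$, the hadronic scale by $\Lambda$, and the
relative velocity of the two charm quarks by $v_{\rm rel}$. The heavy quark limit
means $\Lambda/m\to0$ and $v_{\rm rel}\to0$. The masses of the light quarks and
mesons count as $O(\Lambda)$. The parent $B_1$ has mass $M_1\to2m$ and
four-velocity $v_1$. It consists of an $S$-wave, spin 1, color antitriplet $cc$
pair and a light cloud of spin 1/2~\cite{SW}. The daughter $B_2$ has mass
$M_2\to m$ and velocity $v_2$. Its light cloud has spin $j=1$ in the sextet
doublets $\Sigma_c^{(*)}$, $\Xi_c^{\prime,*}$, $\Omega_c^{(*)}$, and $j=0$ in the
antitriplet $\Lambda_c$, $\Xi_c$. With $w=v_1\cdot v_2$ the momentum transfer is
\begin{equation}
q=m(2v_1-v_2)\,,\qquad q^2=m^2(5-4w)\,,\qquad 1\le w\le \tfrac54\,.
\end{equation}
A light meson is emitted at $w=5/4$.

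The spectator charm quark enters with momentum $mv_1$ and leaves with momentum
$mv_2$. It thus receives
\begin{equation}
k=m(v_2-v_1)\,,\qquad k^2=-2m^2(w-1)\,.
\end{equation}
For fixed $w>1$ neither bound state can supply this momentum. At least one hard
gluon is needed, and every amplitude starts at $O(\alpha_s)$. The light quark
that joins the daughter has a momentum of order $\Lambda$, which can be dropped
in the hard graphs. At lowest order one end of the gluon sits on the spectator.
The other end sits on a leg of the weak vertex, namely on
\begin{itemize}
\item[(a)] the decaying charm quark,
\item[(b)] the light quark that joins the daughter baryon,
\item[(c)] the quark of the emitted meson, or
\item[(d)] the antiquark of the emitted meson.
\end{itemize}
Graphs (a) and (b) build the form factors. Graphs (c) and (d) are
nonfactorizable, and they are of the same order in $\alpha_s$. This is different
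from $\bar B\to D\pi$, where the form factor needs no hard gluon~\cite{BBNS}.

The sixteen modes of Ref.~\cite{Gutsche} fall into two classes,
\begin{align}
&\Xi_{cc}^{++}\to\Sigma_c^{(*)++}+\bar K^{(*)0}\,, &
&\Omega_{cc}^+\to\Omega_c^{(*)0}+\pi^+(\rho^+)\,,\label{class1}\\
&\Xi_{cc}^{++}\to\Xi_c^{\prime(*)+}+\pi^+(\rho^+)\,, &
&\Omega_{cc}^+\to\Xi_c^{\prime(*)+}+\bar K^{(*)0}\,.\label{class2}
\end{align}
The decays~(\ref{class1}) have no $W$--exchange topology. For the
decays~(\ref{class2}), and for those with an antitriplet daughter, we calculate
the $W$--emission part.

A scaling estimate indicates that this part dominates as $m\to\infty$. In $W$
emission the three light fields of the weak vertex give a meson matrix element of
order $\Lambda m$ and a soft field of order $\Lambda^{3/2}$. In $W$ exchange two
of them are soft, which gives $\Lambda^3$. The third has to pick up a soft
partner to form the meson. This gives the factor $\Lambda^{3/2}/m$ known from
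heavy-to-light form factors~\cite{BBNS}, so the ratio is $(\Lambda/m)^2$.
Rescattering at higher order in $\alpha_s$ may weaken the suppression to
$\Lambda/m$, as in $\Lambda_b\to\Lambda_c\pi$~\cite{LLSW}. Our results for the
semileptonic decays and for the class~(\ref{class1}) do not use this estimate.

The $V-A$ vertex creates the collinear quark pair with total helicity zero. For a
meson of helicity zero we therefore need the leading twist distribution
amplitude $\phi_M(x)$. An additional transverse gluon in the meson costs a factor
$\Lambda/m$. The exception is a gluon radiated by the soft quark, whose
propagator is enhanced by $m/\Lambda$. Without a further power of transverse
momentum, however, such a Fock state has helicity $\pm1$. It matters only for
transverse vector mesons, which is why we leave them out.

\section{Helicity amplitudes and rate formulas}

Let $B_1$ be at rest and let $B_2$ move along the positive $z$ axis with rapidity
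$\eta$. We define
\begin{equation}
w=\cosh\eta\,,\qquad r=\tanh\frac\eta2=\sqrt{\frac{w-1}{w+1}}\,,\qquad
q_\pm=q_0\pm|{\bf p}_2|\,.
\end{equation}
Maximal recoil corresponds to $e^\eta=2$ and $r=1/3$. We use the chiral
representation of the Dirac matrices, with $\sigma^\mu=(1,\vec\sigma)$ and
$\bar\sigma^\mu=(1,-\vec\sigma)$. The eigenstates of $\sigma_3$ are $|\pm\ra$,
and $\Pi_\pm=|\pm\ra\la\pm|$.

The helicity amplitudes are
$H_{\lambda_2\lambda_W}=\epsilon^{\dagger\mu}(\lambda_W)
\la B_2,\lambda_2|\bar s\gamma_\mu(1-\gamma_5)c|B_1,\lambda_1\ra$,
where $\lambda_1=\lambda_2-\lambda_W$. They depend linearly on the $2\times2$
matrix $E=\epsilon^\dagger\cdot\bar\sigma$. We fix the phases of the polarization
vectors by
\begin{equation}
E(t)=\frac{q_+\Pi_-+q_-\Pi_+}{\sqrt{q^2}}\,,\qquad
E(0)=\frac{q_+\Pi_--q_-\Pi_+}{\sqrt{q^2}}\,,\qquad
E(\mp1)=\sqrt2\,|\mp\ra\la\pm|\,.
\end{equation}
Let $L$, $\tilde L$, $T$ and $\tilde T$ be the amplitudes for $E=\Pi_-$, $\Pi_+$,
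$|-\ra\la+|$ and $|+\ra\la-|$. Then
\begin{equation}
H_{\lambda t}=\frac{q_+L_\lambda+q_-\tilde L_\lambda}{\sqrt{q^2}}\,,\qquad
H_{\lambda 0}=\frac{q_+L_\lambda-q_-\tilde L_\lambda}{\sqrt{q^2}}\,,\qquad
H_{\lambda,-1}=\sqrt2\,T_\lambda\,,\qquad H_{\lambda,1}=\sqrt2\,\tilde T_\lambda\,.
\end{equation}
There are six amplitudes for a $1/2^+$ daughter and eight for a $3/2^+$ daughter.
They are equivalent to the invariant form factors. For example, for a $1/2^+$
daughter at $q^2=0$ one has $L_{\pm1/2}=M_1(F_1^V\mp F_1^A)$ in the notation of
Ref.~\cite{Gutsche}.

For massless leptons the semileptonic rate is
\begin{equation}
\frac{d\Gamma}{dq^2}=\frac{G_F^2|V_{cs}|^2}{192\pi^3}\,
\frac{|{\bf p}_2|\,q^2}{M_1^2}
\sum_{\lambda_2}\sum_{\lambda_W=0,\pm1}|H_{\lambda_2\lambda_W}|^2\,.
\label{ratesl}
\end{equation}
For a pseudoscalar or longitudinal vector meson $M$ we write the decay amplitude,
up to a phase, as $\sqrt2\,G_FV_{cs}^*V_{ud}f_M|{\bf p}_2|\,{\cal A}_\lambda$
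with $\lambda=\pm1/2$. The rate is
\begin{equation}
\Gamma(B_1\to B_2+M)=\frac{G_F^2}{8\pi}\,|V_{cs}V_{ud}|^2f_M^2\,
\frac{|{\bf p}_2|^3}{M_1^2}\sum_\lambda|{\cal A}_\lambda|^2\,.
\label{ratenl}
\end{equation}
Naive factorization is the statement ${\cal A}_\lambda=C_{\rm eff}L_\lambda$.

\section{Effective operators and calculation of the transition amplitudes}

\subsection{The factorizing graphs}

Let $J^\alpha=\bar u(v_2)\gamma^\alpha u(v_1)$ be the current of the spectator,
with $\bar uu=2$. In graph (a) the virtual charm quark has momentum $p=mv_1-k$,
so that $p^2-m^2=-4m^2(w-1)$. In graph (b) the virtual light quark has momentum
$k$. With $\Gamma=\slashed\epsilon^\dagger(1-\gamma_5)$ the two graphs add up to
\begin{equation}
{\cal M}=-\frac{g^2}{k^2}\,(T^A\otimes T^A)\;
\bar u_s\left[\Gamma\,\frac{\slashed p+m}{p^2-m^2}\,\slashed J
+\slashed J\,\frac{\slashed k}{k^2}\,\Gamma\right]u(v_1)\,,
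\label{graphs}
\end{equation}
where $T^A\otimes T^A=-2/3$ on the antitriplet. The bracket vanishes for $J\to k$,
as gauge invariance requires. Its Dirac structure is that of Eq.~(57) of
Ref.~\cite{SWZM}, taken for equal initial masses and a massless final quark.

A heavy spinor at rest has equal left and right components. For the velocity
$v_2$ they are multiplied by $e^{-\eta\sigma_3/2}$ and $e^{\eta\sigma_3/2}$,
respectively. We write $\vec\sigma$ for the Pauli matrices on the decaying line
and $\vec\tau$ for those on the spectator line. Then $J^0=2\cosh\frac\eta2$ and
$\vec J=2\sinh\frac\eta2\,\tau_3\vec\tau$, or
\begin{equation}
J\cdot\bar\sigma=2\cosh\tfrac\eta2\,(1+r\Sigma)\,,\qquad
J\cdot\sigma=2\cosh\tfrac\eta2\,(1-r\Sigma)\,,\qquad
\Sigma=\tau_3\,(\vec\tau\cdot\vec\sigma)\,.
\end{equation}
With $D=1-e^{-\eta\sigma_3}$ one also has $p\cdot\sigma=m(1+D)$ and
$k\cdot\sigma=-mD$. Only the left-handed component of $u_s$ enters
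Eq.~(\ref{graphs}). Between two-component spinors the bracket equals
$2G_{\rm f}$, where
\begin{align}
G_{\rm f}&=E\,\frac{(p\cdot\sigma)(J\cdot\bar\sigma)+m\,J\cdot\sigma}{p^2-m^2}
+\frac{(J\cdot\bar\sigma)(k\cdot\sigma)}{k^2}\,E
=-\frac{\cosh\frac\eta2}{m(w-1)}\,K\,,\label{Gf}\\
K&=E+\tfrac12\,ED\,(1+r\Sigma)-(1+r\Sigma)\,DE\,.\label{K}
\end{align}

All propagators are off shell by $O(m^2)$, so the current is matched onto a local
operator. Let $\psi$ be the nonrelativistic charm field~\cite{BBL}, $h$ the
static charm field of velocity $v_2$~\cite{Georgi}, and $s$ the left-handed soft
quark field. Dividing by $\sqrt2$ for each of the three heavy spinors we find
\begin{equation}
\bar s\,\Gamma c\;\to\;{\cal N}\sum\la\sigma'\tau'|KP_1|\sigma\tau\ra\;
s^\dagger_{\sigma'a}\,h^\dagger_{\tau'b}\,\psi_{\tau b}\,\psi_{\sigma a}\,,\qquad
{\cal N}=\frac{2\pi\alpha_s\sqrt{w+1}}{3m^3(w-1)^2}\,.
\label{operator}
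\end{equation}
Here $a,b$ are color indices, the spin labels take the values $\pm1$, and $P_1$
projects onto spin 1. The two contractions of $\psi\psi$ supply the graphs with
the charm quarks interchanged. Operators with more derivatives or fields are
suppressed by powers of $v_{\rm rel}$ or $\Lambda/m$. The form factors thus scale
as $\alpha_s\Psi(0)\Lambda^{3/2}/m^3$, where $\Psi$ is the wave function of the
pair.

To evaluate $K$ we use
\begin{equation}
D|\sigma\ra=\frac{2\sigma r}{1+\sigma r}|\sigma\ra\,,\qquad
\Sigma|\sigma\tau\ra=2\sigma|\tau\sigma\ra-\tau|\sigma\tau\ra\,.
\label{Sigma}
\end{equation}
In the second term of Eq.~(\ref{K}), $\Sigma$ acts directly on the spin 1 state
and reduces to $\tau_3$. For $E=|\sigma'\ra\la\sigma|$, each component
$|\sigma\tau\ra$ of that state is therefore mapped according to
\begin{equation}
|\sigma\tau\ra\;\to\;
\left[1+\sigma r\,\frac{1+\tau r}{1+\sigma r}-2\sigma'r\right]|\sigma'\tau\ra
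-\delta_{\sigma',-\tau}\,\frac{4r^2}{1+\sigma'r}\,|\tau\sigma'\ra\,.
\label{rule}
\end{equation}
On the spin 1 states $\chi_{\pm1}=|\pm\pm\ra$ and
$\chi_0=(|+-\ra+|-+\ra)/\sqrt2$ this gives
\begin{align}
E=\Pi_-:&\quad K\chi_{-1}=\kappa_1|--\ra\,,\quad
K\chi_0=\tfrac1{\sqrt2}\big(\kappa_2|-+\ra+\kappa_3|+-\ra\big)\,,\quad
K\chi_1=0\,,\label{KL}\\
E=|-\ra\la+|:&\quad K\chi_{1}=\kappa_4|-+\ra+\kappa_3|+-\ra\,,\quad
K\chi_0=\tfrac1{\sqrt2}\,\kappa_5|--\ra\,,\quad K\chi_{-1}=0\,,\label{KT}
\end{align}
with
\begin{equation}
\kappa_1=1+r\,,\quad \kappa_2=\frac{1-3r^2}{1-r}\,,\quad
\kappa_3=-\frac{4r^2}{1-r}\,,\quad \kappa_4=1+3r\,,\quad
\kappa_5=\frac{1+4r+r^2}{1+r}\,.
\label{kappa}
\end{equation}
The other two choices of $E$ follow by reversing all spins and the sign of $r$,
which leaves Eq.~(\ref{rule}) unchanged.

We have made two further checks. The first concerns the normalization. At small
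$r$ one has $K\to E$ and
${\cal N}\Psi(0)\to\sqrt2\cdot\frac23g^2m\Psi(0)/{\bf k}^4$. This is the tree
current $\sqrt2\,s^\dagger E\psi$ multiplied by the Coulomb tail of the momentum
space wave function, as it should be. The second concerns the spin structure. By
the equation of motion, $K$ for $E=q\cdot\bar\sigma/m=2-e^{\eta\sigma_3}$ must
equal the kernel of $\bar s(1+\gamma_5)c$. From Eq.~(\ref{graphs}) that kernel is
$\frac12[(2-e^{\eta\sigma_3})(1-r\tau_3)+1+r\tau_3]-(1+r\Sigma)D$. The two agree
on spin 1 states, because $D(1-e^{\eta\sigma_3})=2-2w$ and
$(2-e^{\eta\sigma_3})(1+D)=5-4w$.

\subsection{Soft functions and helicity amplitudes}

The leading effective Lagrangian is invariant under separate spin rotations of
$\psi$ and $h$. In a matrix element of the operator~(\ref{operator}) the heavy
spins are therefore simply contracted with $K$. What remains, including the
factor ${\cal N}$, is a map $S_{\sigma'}$ from the spin states of the initial
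light cloud to the states $|j,j_z\ra$ of the final one. Conservation of $J_z$
restricts it to the form
\begin{equation}
S_\pm|\pm\ra=X_\pm|1,\pm1\ra\,,\qquad
S_\pm|\mp\ra=\tfrac1{\sqrt2}\big(Y_\pm|1,0\ra\pm Z_\pm|0,0\ra\big)\,.
\label{soft}
\end{equation}
The soft functions $X_\pm$, $Y_\pm$ and $Z_\pm$ depend on $w$ and on the light
flavors, but not on $E$. Time reversal combined with a rotation by $\pi$ about
the $y$ axis is antiunitary and preserves all momenta and spin labels. The soft
functions can hence be taken real, if the widths of the daughters are neglected.

The baryon spin states, with $|\pm\ra_c$ the spin of the final charm quark, are
\begin{align}
|B_1,\pm\tfrac12\ra&=\pm\sqrt{\tfrac23}\,\chi_{\pm1}|\mp\ra
\mp\sqrt{\tfrac13}\,\chi_0|\pm\ra\,,\nn
|\tfrac12^+,\pm\tfrac12\ra&=\pm\sqrt{\tfrac23}\,|1,\pm1\ra|\mp\ra_c
\mp\sqrt{\tfrac13}\,|1,0\ra|\pm\ra_c\,,\nn
|\tfrac32^+,\pm\tfrac12\ra&=\sqrt{\tfrac13}\,|1,\pm1\ra|\mp\ra_c
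+\sqrt{\tfrac23}\,|1,0\ra|\pm\ra_c\,,\qquad
|\tfrac32^+,\pm\tfrac32\ra=|1,\pm1\ra|\pm\ra_c\,,
\label{states}
\end{align}
and $|0,0\ra|\pm\ra_c$ for the antitriplet. For $E=\Pi_-$, Eq.~(\ref{KL}) gives
\begin{align}
\sqrt6\,|B_1,+\tfrac12\ra&\to-\kappa_2\,S_-|+\ra\,|+\ra_c-\kappa_3\,S_+|+\ra\,|-\ra_c\,,\nn
\sqrt6\,|B_1,-\tfrac12\ra&\to\kappa_2\,S_-|-\ra\,|+\ra_c
+\big(\kappa_3S_+|-\ra-2\kappa_1S_-|+\ra\big)|-\ra_c\,.
\end{align}
For $E=|-\ra\la+|$, Eq.~(\ref{KT}) gives
\begin{align}
\sqrt6\,|B_1,+\tfrac12\ra&\to2\kappa_4\,S_-|-\ra\,|+\ra_c
+\big(2\kappa_3S_+|-\ra-\kappa_5S_-|+\ra\big)|-\ra_c\,,\nn
\sqrt6\,|B_1,-\tfrac12\ra&\to\kappa_5\,S_-|-\ra\,|-\ra_c\,.
\end{align}
We insert Eq.~(\ref{soft}) and project onto the states~(\ref{states}). A star
marks the $3/2^+$ daughter, a superscript 0 marks the antitriplet, and $L_\pm$
stands for $L_{\pm1/2}$. The result is
\begin{align}
6L_+&=\kappa_2Y_--2\kappa_3X_+\,, &
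6L_-&=\kappa_3Y_+-2\kappa_1Y_--2\kappa_2X_-\,,\nn
3\sqrt2\,L^*_+&=-\kappa_2Y_--\kappa_3X_+\,, &
3\sqrt2\,L^*_-&=\kappa_3Y_+-2\kappa_1Y_-+\kappa_2X_-\,,\nn
2\sqrt3\,L^0_+&=\kappa_2Z_-\,, &
2\sqrt3\,L^0_-&=\kappa_3Z_++2\kappa_1Z_-\,,\nn
6T_{-1/2}&=2\kappa_3Y_+-\kappa_5Y_--4\kappa_4X_-\,, &
3\sqrt2\,T^*_{-1/2}&=2\kappa_3Y_+-\kappa_5Y_-+2\kappa_4X_-\,,\nn
2\sqrt3\,T^0_{-1/2}&=2\kappa_3Z_++\kappa_5Z_-\,, &
\sqrt6\,T^*_{-3/2}&=\kappa_5X_-\,.
\label{amps}
\end{align}
The mirror amplitudes $\tilde L_{-\lambda}$ and $\tilde T_{-\lambda}$ follow from
$L_\lambda$ and $T_\lambda$ by $r\to-r$ and
$(X,Y,Z)_+\leftrightarrow(X,Y,Z)_-$. For the $3/2^+$ daughter there is an
additional minus sign.

\subsection{The nonfactorizing graphs}

For charged emission a Fierz transformation brings the $V-A$ four-quark operators
into the form
\begin{equation}
C_2(\bar sc)(\bar ud)+C_1(\bar uc)(\bar sd)
=C_{\rm f}\,(\bar sc)(\bar ud)+6\,C_{\rm nf}\,(\bar sT^Ac)(\bar uT^Ad)\,,\qquad
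C_{\rm f}=C_2+\frac{C_1}3\,,\quad C_{\rm nf}=\frac{C_1}3\,.
\end{equation}
For neutral emission one interchanges $s\leftrightarrow u$ and
$C_1\leftrightarrow C_2$. Since the meson is colorless, only the singlet operator
enters graphs (a) and (b), and only the octet operator enters (c) and (d). In the
latter the meson gives the color factor $\frac13{\rm tr}\,T^AT^B=\delta^{AB}/6$.
The two pairs of graphs thus share the factor $-(g^2/k^2)\,T^A\otimes T^A$ of
Eq.~(\ref{graphs}), with weights $C_{\rm f}$ and $C_{\rm nf}$.

The quark and the antiquark of the meson carry the momenta $xq$ and
$\bar xq=(1-x)q$. At $w=5/4$ one has $q\cdot\bar\sigma=\frac32m\Pi_-$, so the Weyl
equation makes both of their spinors proportional to $|+\ra$. Suppose that the
meson line carries the matrices $A$ and $B$ to the left and right of the weak
vertex. The Fierz identity gives
\begin{equation}
\bar\sigma^\mu\,\la+|A\,\bar\sigma_\mu B|+\ra
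=2\,{\rm adj}(B\,\Pi_+A)=2\,{\rm adj}(A)\,\Pi_-\,{\rm adj}(B)\,,
\end{equation}
where the matrix adjugate reverses products and interchanges $\sigma^\mu$ and
$\bar\sigma^\mu$. Graphs (a) and (b) have $A=B=1$ and yield $G_{\rm f}$ with
$E=\Pi_-$. Put $l=xq+k$ and $\bar l=\bar xq+k$. Graph (c) has
$A=(J\cdot\bar\sigma)(l\cdot\sigma)/l^2$ and $B=1$. Graph (d) has $A=1$ and
$B=-(\bar l\cdot\sigma)(J\cdot\bar\sigma)/\bar l^{\,2}$. In the normalization of
$G_{\rm f}$, and with $\int_0^1dx\,\phi_M=1$, their sum is
\begin{equation}
G_{\rm nf}=\int_0^1dx\,\phi_M(x)\left[
\frac{(l\cdot\bar\sigma)(J\cdot\sigma)}{l^2+i0}\,\Pi_-
-\Pi_-\,\frac{(J\cdot\sigma)(\bar l\cdot\bar\sigma)}{\bar l^{\,2}+i0}\right].
\label{Gnf}
\end{equation}
This sum also vanishes for $J\to k$, because $q\cdot\sigma\propto\Pi_+$.

From $k\cdot\bar\sigma=m(\Pi_+-\frac12\Pi_-)$ we get
\begin{equation}
l^2=\frac{m^2}2(3x-1)\,,\qquad
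\frac{l\cdot\bar\sigma}{l^2+i0}=\frac1m\left[\frac{2\,\Pi_+}{3x-1+i0}+\Pi_-\right].
\end{equation}
The terms $\Pi_-(J\cdot\sigma)\Pi_-$ cancel between the quark and the antiquark,
and only spin exchange with the spectator is left. We write
$G_{\rm nf}=-(4/m)\cosh\frac\eta2\,K_{\rm nf}$, as in Eq.~(\ref{Gf}), and set
$r=1/3$. Then
\begin{equation}
K_{\rm nf}=\frac16\big(I\,\Pi_+\Sigma\,\Pi_--\bar I\,\Pi_-\Sigma\,\Pi_+\big)\,,\qquad
I=\int_0^1\frac{2\,\phi_M(x)\,dx}{3x-1+i0}\,,\qquad
\bar I=\int_0^1\frac{2\,\phi_M(x)\,dx}{3\bar x-1+i0}\,.
\end{equation}
By Eq.~(\ref{Sigma}),
\begin{equation}
K_{\rm nf}\,\chi_{\pm1}=0\,,\qquad
K_{\rm nf}\,\chi_0=-\frac1{3\sqrt2}\big(\bar I\,|-+\ra+I\,|+-\ra\big)\,.
\label{Knf}
\end{equation}
The baryonic fields are those of Eq.~(\ref{operator}), so the same soft functions
appear. We compare Eq.~(\ref{Knf}) with Eq.~(\ref{KL}), where now
$(\kappa_1,\kappa_2,\kappa_3)=(\frac43,1,-\frac23)$, and arrive at our main
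result. {\it The nonleptonic amplitudes are the amplitudes $L$ of
Eq.~(\ref{amps}) with rescaled coefficients,}
\begin{equation}
{\cal A}_\lambda=L_\lambda\big|_{\kappa_i\to e_i\kappa_i}\,,\qquad
e_1=C_{\rm f}\,,\qquad e_2=C_{\rm f}-\frac{\bar I}3\,C_{\rm nf}\,,\qquad
e_3=C_{\rm f}+\frac I2\,C_{\rm nf}\,.
\label{master}
\end{equation}
Equivalently, the color factor $\xi$ takes the three values $1/3$,
$1/3-\bar I/9$ and $1/3+I/6$, depending on the spins of the charm quarks.

The integrands of $I$ and $\bar I$ are regular at the end points. The pole at
$x=1/3$ is simple and is not pinched. It describes a quark that leaves the weak
vertex on shell and then scatters off the spectator, and it gives
${\rm Im}\,I=-\frac{2\pi}3\phi_M(\frac13)$. We expand
$\phi_M=6x\bar x\sum_n\alpha_nC_n^{3/2}(z)$, with $z=2x-1$ and $\alpha_0=1$. The
$n$th term contributes
$\alpha_n\int_{-1}^1dz\,(1-z^2)C_n^{3/2}(z)/(z+\frac13+i0)$, and polynomial
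division yields
\begin{equation}
I=\Big(1-\alpha_1-\frac23\alpha_2\Big)I_0+4\alpha_1-\frac{10}3\alpha_2+\dots\,,\qquad
I_0=\frac23+\frac89\,(\ln2-i\pi)=1.283-2.793\,i\,.
\label{I}
\end{equation}
For $\bar I$ the odd moments change sign.

\section{Rate relations, polarization and strong phases}

\subsection{Semileptonic decays}

Equation~(\ref{amps}) can be solved for the soft functions. With the abbreviation
$\Delta=\kappa_3Y_+-2\kappa_1Y_-$ one finds
\begin{align}
\kappa_2X_-&=\sqrt2\,L_-^*-2L_-\,, & \kappa_2Y_-&=2\big(L_+-\sqrt2\,L_+^*\big)\,,\nn
\kappa_3X_+&=-2L_+-\sqrt2\,L_+^*\,, & \Delta&=2\big(L_-+\sqrt2\,L_-^*\big)\,.
\label{inverse}
\end{align}
Since $\kappa_2\neq0$ for $|r|\le1/3$, the first line and its mirror image fix all
four functions. The fourteen amplitudes of a sextet doublet thus obey ten linear
relations at every $w$. In the same way the six antitriplet amplitudes obey four.
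Two of the sextet relations are
\begin{align}
\kappa_5\big(\sqrt2\,L_-^*-2L_-\big)&=\sqrt6\,\kappa_2\,T^*_{-3/2}\,,\label{relLT}\\
\kappa_5\big(H^*_{-1/2,-1}/\sqrt2-H_{-1/2,-1}\big)
&=\sqrt6\,\kappa_4\,H^*_{-3/2,-1}\,.\label{relT}
\end{align}

As $r\to0$ the gluon ceases to be hard, but the relations join on to those of
spin symmetry. At zero recoil rotational invariance gives $X_\pm=Y_\pm$, with a
common value for both signs, and $Z_+=Z_-$. The ratio of axial to vector coupling,
$(L_--L_+)/(L_-+L_+)$, is then $5/3$ for the sextet and $1/3$ for the antitriplet.
Both values agree with Ref.~\cite{AHN}. Continuing the parametrization of
Ref.~\cite{AHN} to finite recoil would amount to keeping $K=E$. This is not the
limit of QCD, since $\kappa_2/\kappa_5=1-2r+O(r^2)$ in Eq.~(\ref{relLT}).

We note two consequences that are independent of the soft functions. First, apply
the Cauchy--Schwarz inequality to Eq.~(\ref{relT}). For the rates with
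$\lambda_W=-1$ at equal $w$ it gives
\begin{equation}
\frac{d\Gamma_-(3/2^+)}{d\Gamma_-(1/2^+)}\ \ge\
\frac2{1+12(\kappa_4/\kappa_5)^2}\ >\ 0.13\,,
\end{equation}
where we used $\kappa_4/\kappa_5=1+2r^2/(1+4r+r^2)\le12/11$. Second,
$H^*_{3/2,1}$ is proportional to $1-4r+r^2$ and vanishes at $w=2/\sqrt3$. For
physical charm masses this zero lies outside the decay region. All relations of
this subsection hold equally for the $b\to u$ decays of double bottom baryons.

Equation~(\ref{relT}) can be compared with the CCQM form factors at
$q^2=M_{K^*}^2$, where $r\simeq0.115$ for the mean $w$ of the two daughters. For
$\Sigma_c^{*++}\bar K^{*0}$, Ref.~\cite{Gutsche} gives a rate of $0.42$ in units
of $10^{-13}$~GeV. The transverse fractions are $0.38$, $0.13$, $0.03$ and $0.07$
for $\lambda_2=-\frac32,-\frac12,\frac12,\frac32$. We take the relative signs from
zero recoil and the momenta $|{\bf p}_2|=0.54$ and $0.62$~GeV.
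Equation~(\ref{relT}) and its mirror image then give $0.94$ for the transverse
rate of $\Sigma_c^{++}\bar K^{*0}$. The CCQM value is $0.76$, so the amplitudes
differ by about $11\%$.

\subsection{Nonleptonic decays}

Equations~(\ref{master}) and~(\ref{inverse}) express the nonleptonic amplitudes
through $\phi_M$ and the form factors at $q^2=0$. For any set of final states we
define
\begin{equation}
|C_{\rm eff}|^2=\frac{\sum|{\cal A}_\lambda|^2}{\sum|L_\lambda|^2}\,.
\end{equation}
This is an observable. For charged emission, Eqs.~(\ref{ratesl})
and~(\ref{ratenl}) turn it into the ratio proposed by Bjorken~\cite{Bj},
\begin{equation}
\frac{\Gamma(B_1\to B_2+M)}{d\Gamma(B_1\to B_2+\ell^+\nu_\ell)/dq^2\,|_{q^2=0}}
=6\pi^2|V_{ud}|^2f_M^2\,|C_{\rm eff}|^2\,.
\end{equation}
For neutral emission the $c\to u$ form factors are related by isospin to those of
the semileptonic $c\to d$ decays. For numerical values we keep the coefficients
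$C_1=-0.51$ and $C_2=1.20$ of Ref.~\cite{Gutsche} and use $I=\bar I=I_0$. The
results are collected in Table~\ref{tab1}, and we derive them case by case.

\begin{table}[ht]
\caption{\label{tab1}Leading order coefficients, and the ranges of
$|C_{\rm eff}|$ that hold for all values of the soft functions.}
\begin{center}
\begin{tabular}{lcc}
\hline\hline
 & \quad $\pi^+,\ \rho_L^+$ \quad & \quad $\bar K^0,\ \bar K_L^{*0}$ \quad\\
\hline
$e_1$ (naive factorization with $\xi=1/3$) & $1.03$ & $-0.11$\\
$e_2$ & $1.103-0.158\,i$ & $-0.281+0.372\,i$\\
$e_3$ & $0.921+0.237\,i$ & $\phantom{-}0.147-0.559\,i$\\
\hline
antitriplet, $\lambda=+1/2$ & $1.11$ & $0.47$\\
sextet doublet, $\lambda=+1/2$ & $0.95$--$1.11$ & $0.47$--$0.58$\\
sextet doublet, both helicities & $0.94$--$1.32$ & $0.18$--$1.79$\\
\hline
value assumed in Ref.~\cite{Gutsche} ($\xi=0$) & $1.20$ & $0.51$\\
\hline\hline
\end{tabular}
\end{center}
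\end{table}

\begin{itemize}
\item {\it Antitriplet daughter with $\lambda=+1/2$.}

Only $\kappa_2$ occurs in $L_+^0$. Hence ${\cal A}_+^0=e_2L_+^0$, and
$|C_{\rm eff}|=|e_2|$.

\item {\it Sextet doublet with $\lambda=+1/2$.}

The interference terms cancel in the sum over the $1/2^+$ and $3/2^+$ daughters,
\begin{equation}
12\big(|{\cal A}_+|^2+|{\cal A}_+^*|^2\big)
=|e_2|^2\,Y_-^2+2|e_3|^2(\kappa_3X_+)^2\,.
\label{plus}
\end{equation}
Thus $|C_{\rm eff}|$ lies between $|e_2|$ and $|e_3|$. For neutral emission this
is the range $0.47$--$0.58$, against $0.11$ in naive factorization with three
colors. In this helicity state one hard gluon generates the magnitude that
Ref.~\cite{Gutsche} obtains by setting $\xi=0$. A Gegenbauer moment
$\alpha_2=0.1$ moves the range to $0.41$--$0.53$.

\item {\it Sextet doublet summed over helicities.}

Let $\delta=\frac83(e_3-e_1)=\frac43IC_{\rm nf}$. For negative helicity one has
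\begin{equation}
12\big(|{\cal A}_-|^2+|{\cal A}_-^*|^2\big)
=2|e_2|^2X_-^2+|e_3\Delta+\delta\,Y_-|^2\,.
\label{minus}
\end{equation}
The sum of Eqs.~(\ref{plus}) and~(\ref{minus}) is to be divided by
$2X_-^2+2(\kappa_3X_+)^2+Y_-^2+\Delta^2$. Since the soft functions are real,
$|C_{\rm eff}|^2$ is a weighted mean of $|e_2|^2$, $|e_3|^2$ and the two
eigenvalues of
\begin{equation}
\begin{pmatrix}|e_2|^2+|\delta|^2 & {\rm Re}\,(e_3^*\delta)\\
{\rm Re}\,(e_3^*\delta) & |e_3|^2\end{pmatrix}.
\end{equation}
The eigenvalues are $0.888$ and $1.743$ for charged emission, and $0.031$ and
$3.206$ for neutral emission. They enclose $|e_2|^2$ and $|e_3|^2$, and their
square roots give the ranges in Table~\ref{tab1}. These ranges cannot be narrowed
without information on the soft functions.

\item {\it Individual channels.}

Single rates and polarizations depend on ratios of soft functions. As an
illustration, and only here, we use a model for these ratios. Let the new light
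quark move with the daughter, and let its spin couple to that of the other light
quark as in the constituent quark model. Its left-handed spinor then gives
$X_\pm=Y_\pm=Z_\pm\propto e^{\mp\eta/2}$, so that $X_+/X_-=1/2$ at maximal recoil.
In units of $X_-$, and for $\bar I=I$, Eq.~(\ref{master}) becomes
\begin{align}
6{\cal A}_+&=\tfrac53C_{\rm f}\,, & 6{\cal A}_-&=-5C_{\rm f}+\tfrac12IC_{\rm nf}\,,\nn
3\sqrt2\,{\cal A}^*_+&=-\tfrac23C_{\rm f}+\tfrac12IC_{\rm nf}\,, &
3\sqrt2\,{\cal A}^*_-&=-2C_{\rm f}-\tfrac12IC_{\rm nf}\,,\nn
2\sqrt3\,{\cal A}^0_+&=C_{\rm f}-\tfrac13IC_{\rm nf}\,, &
2\sqrt3\,{\cal A}^0_-&=\tfrac73C_{\rm f}-\tfrac16IC_{\rm nf}\,.
\label{model}
\end{align}
Table~\ref{tab2} lists the resulting $|C_{\rm eff}|$, together with the
polarization and the $T$--odd parameter
\begin{equation}
P_{B_2}=\frac{|{\cal A}_+|^2-|{\cal A}_-|^2}{|{\cal A}_+|^2+|{\cal A}_-|^2}\,,\qquad
\beta=\frac{2\,{\rm Im}\,({\cal A}_+\overline{{\cal A}_-})}
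{|{\cal A}_+|^2+|{\cal A}_-|^2}\,.
\end{equation}
Here the bar denotes complex conjugation. The parameter $\beta$ can be measured
with a polarized parent. It vanishes in naive factorization for every choice of
$\xi$. For neutral emission the coefficients of the two members of a doublet
differ by a factor of two.
\end{itemize}

\begin{table}[ht]
\caption{\label{tab2}Illustration of Eq.~(\ref{master}) with the model ratios of
soft functions used in Eq.~(\ref{model}).}
\begin{center}
\begin{tabular}{llccc}
\hline\hline
daughter\qquad\qquad & meson\qquad\qquad & \quad$|C_{\rm eff}|$\quad &
\quad$P_{B_2}$\quad & \quad$|\beta|$\quad\\
\hline
sextet $1/2^+$ & $\pi^+,\ \rho_L^+$ & $1.05$ & $-0.81$ & $0.03$\\
sextet $3/2^+$ & $\pi^+,\ \rho_L^+$ & $1.01$ & $-0.70$ & $0.29$\\
antitriplet & $\pi^+,\ \rho_L^+$ & $1.06$ & $-0.66$ & $0.08$\\
sextet $1/2^+$ & $\bar K^0,\ \bar K_L^{*0}$ & $0.19$ & $-0.93$ & $0.21$\\
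sextet $3/2^+$ & $\bar K^0,\ \bar K_L^{*0}$ & $0.41$ & $+0.15$ & $0.45$\\
antitriplet & $\bar K^0,\ \bar K_L^{*0}$ & $0.24$ & $+0.18$ & $0.41$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

Both tables refer to the heavy quark limit and should not be read as precision
predictions for charm. With physical masses the maximal $w$ is $1.05$--$1.08$
instead of $5/4$. The gluon virtuality $2m^2(w-1)$ is then only about
$0.3$~GeV$^2$. The $\rho$ and $K^*$ masses are not small, and $W$ exchange is
known to be sizable in charm baryon decays. We have also not calculated the
$O(\alpha_s)$ corrections, which contain logarithms of $m/\Lambda$. They should
matter most for the neutral coefficient $e_1$, which is small by accident. That
coefficient does not enter the positive helicity amplitudes on its own.

\section{Summary and conclusion}

We have calculated the semileptonic and the $W$--emission amplitudes of the double
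charm baryons in the heavy quark limit, at lowest order in $\alpha_s$. One hard
gluon turns the weak current into a local four-quark operator. Its spin structure
gives ten relations among the fourteen form factors of a sextet doublet and four
among the six of an antitriplet baryon. These extend the known zero recoil
relations up to maximal recoil.

The same gluon can be exchanged with the emitted meson. The decays that have been
treated as purely factorizing, among them the discovery channel
$\Omega_{cc}^+\to\Omega_c^0\pi^+$, therefore contain a nonfactorizable amplitude
that is suppressed neither by $\alpha_s$ nor by $1/m$. For mesons of helicity zero
it is given by Eq.~(\ref{master}) in terms of the form factors and one integral
over the meson distribution amplitude. No adjustable color factor remains. The
formula predicts strong phases and helicity dependent coefficients, and it bounds
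the ratios of nonleptonic to semileptonic rates without a model of the baryons.

Absolute rates still require the soft functions, which could be computed on the
lattice. The radiative and power corrections, and the amplitudes for transverse
vector mesons, remain to be calculated.

\end{document}
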